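\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\numberwithin{equation}{section}
\title{The Huneke--Wiegand Conjecture Fails\\ in Embedding Dimension Six}
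\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Over every field we construct a one-dimensional Gorenstein local domain $R$ of embedding dimension $6$ and multiplicity $12$, with a nonfree torsion-free module $M$ of rank five such that $M\otimes_R\Hom_R(M,R)$ is torsion-free. Pham's counterexample to the Huneke--Wiegand conjecture has embedding dimension $26$ and multiplicity $56$; for that of Christensen, Gerko, and Iyengar the numbers are $12$ and $24$. Our singularity can be the cone over twelve general self-associated points in $\PP^5$. Over $\QQ$, a standard graded domain and its completion give counterexamples with the same two invariants. We also construct, for every $d\geq2$, a self-dual counterexample of rank $d$ whose first $d$ tensor powers are torsion-free. No nonfree module of rank $d$ has more.
\end{abstract}
{\small\noindent\textbf{2020 Mathematics Subject Classification.} Primary 13D07; Secondary 13C14, 13H10, 14N20.\\
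\textbf{Keywords.} Huneke--Wiegand conjecture, rigid module, self-associated points, tensor powers.}

\section{Introduction}
Let $R$ be a one-dimensional Gorenstein local domain, let $M$ be a finite torsion-free $R$-module, and write $M^*=\Hom_R(M,R)$. Huneke and Wiegand~\cite{HW} conjectured that $M\otimes_RM^*$ has torsion unless $M$ is free. Pham~\cite{Pham} disproved this with a ring of embedding dimension $26$ and multiplicity $56$. Christensen, Gerko, and Iyengar~\cite{CGI} did so independently with embedding dimension $12$ and multiplicity $24$, the smallest values known to us. Both examples are ideals. By allowing modules of higher rank, we halve both of the smaller numbers.

\begin{theorem}\label{thm:main}
For every field $k$ there are a one-dimensional Gorenstein local domain $R$, essentially of finite type over $k$, and a torsion-free $R$-module $M$ such that
\[
 \edim R=6,\qquad e(R)=12,\qquad \operatorname{rank}M=5,\qquad \mu_R(M)=12,
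\]
and $M\otimes_RM^*$ is torsion-free.
\end{theorem}

Here $e$ denotes multiplicity and $\mu$ the minimal number of generators, so $M$ is not free. The completion of $R$ has twelve branches, which we divide into six pairs. To each pair we attach a two-generated module of rank zero on that pair and rank one on the other ten branches. The six modules have no extensions with one another, and their sum has constant rank five, so it descends to a domain. Sections~\ref{sec:pairs} and~\ref{sec:tensor} reduce the proof to three conditions on each pair, and Section~\ref{sec:existence} verifies them. Section~\ref{sec:complete} produces a graded domain over $\QQ$, and a complete domain, with the same embedding dimension and multiplicity.

A different arrangement of branches, treated in Section~\ref{sec:powers}, shows that the conjecture remains false under much stronger hypotheses.

\begin{theorem}\label{thm:powers}
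For every field $k$ and every $d\geq2$ there are a one-dimensional Gorenstein local domain $R$ with residue field $k$ and a finite nonfree $R$-module $M$ of rank $d$ such that $M\cong M^*$ and $M^{\otimes j}$ is torsion-free for $1\leq j\leq d$.
\end{theorem}

Our graded rings have the shape used in~\cite{CGI}, with a product of fields in place of a field extension. Section~\ref{sec:comparison} compares the constructions. None of the proofs uses a computer.

\section{The graded ring, its modules, and the local domain}\label{sec:ring}
Let $X$ be a nonempty finite set and $L=k^X$ the algebra of functions on it. Fix nonzero weights $\varepsilon_p\in k$ and put
\[
 \lambda(f)=\sum_{p\in X}\varepsilon_pf(p),\qquad W=\ker\lambda .
\]
For $A\subseteq X$ we identify $k^A$ with the functions vanishing outside $A$. The form $\lambda(fg)$ is nondegenerate on $k^A$, and orthogonal complements of subspaces of $k^A$ are taken inside $k^A$ unless we say otherwise. A product of subspaces means the span of the products of their elements. For a subspace $T\subseteq L$, put $T(A)=T\cap k^A$. Note that
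\begin{equation}\label{eq:W}
 W(A)+W(A')=W(A\cup A')\qquad\text{if }A\cap A'\neq\varnothing .
\end{equation}

Let $V\subset L$ be \emph{Lagrangian}, that is, $V=V^\perp$. An element of $k^A$ is orthogonal to the restriction $V|_A$ exactly when it lies in $V$. Hence
\begin{equation}\label{eq:restriction}
 V|_A=V(A)^\perp .
\end{equation}
Since $V^2\subseteq W$, the graded subspace
\[
 S=k\oplus Vt\oplus Wt^2\oplus\bigoplus_{n\geq3}Lt^n
\]
is a subring of $L[t]$. It is reduced and finite over $k[t^3]$. Write $\m$ for its homogeneous maximal ideal; hats denote completion. If $Z,U\subseteq k^A$ are subspaces with $ZU\subseteq V$, then $VZ\subseteq U^\perp$. Thus
\[
 M(Z,U)=Z\oplus U^\perp t\oplus\bigoplus_{n\geq2}k^At^n
\]
is a finite torsion-free $S$-module. We call $A$ its \emph{support}.

\begin{lemma}\label{lem:dual}
The ring $S$ is Gorenstein of dimension one and multiplicity $|X|$. Up to a shift in degree, $M(Z,U)^*\cong M(U,Z)$.
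\end{lemma}
\begin{proof}
For $y\in L[t^{\pm1}]$, let $\res(y)$ be the value of $\lambda$ on the coefficient of $t^2$. Comparing degrees and using $V=V^\perp$ gives
\[
 S=\{y\in L[t^{\pm1}]:\res(yS)=0\}.
\]
For an $S$-submodule $F\subseteq L[t^{\pm1}]$, the condition $yF\subseteq S$ is therefore equivalent to $\res(yF)=0$. Taking $F=\m$ gives $(S:\m)=S+Lt^2$. So $\Ext^1_S(k,S)\cong(S:\m)/S$ has dimension one, and $S$ is Gorenstein.

A homomorphism $M(Z,U)\to S$ is multiplication by a unique $y\in k^A[t^{\pm1}]$. The condition $\res(yM(Z,U))=0$ says that $y\in tM(U,Z)$.

If $V$ vanished at a point $p$, the indicator function of $p$ would lie in $V^\perp=V$, which is absurd. So each of the $|X|$ branches of $S$ is $k[t]$, and the associativity formula gives the multiplicity.
\end{proof}

In dimension one, modules of constant rank descend from the completion; see Levy and Odenthal~\cite{LO}. We give a direct construction in the case we need.

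\begin{proposition}\label{prop:descent}
Let $F=\bigoplus_iM(Z_i,U_i)$ be a finite sum whose supports $A_i$ cover every point of $X$ exactly $r$ times. There are a local domain $R$, essentially of finite type over $k$, and a finite torsion-free $R$-module $M$ of rank $r$, such that $\widehat R\cong\widehat S$ and $\widehat M\cong\widehat F$. A tensor product of copies of $M$ and $M^*$ is torsion-free whenever the corresponding product of copies of $F$ and $F^*$ is.
\end{proposition}
\begin{proof}
Put $n=|X|$, choose $N>2n^2$ prime to $n$, and consider
\[
 \prod_{i=1}^n(y-t^i)+t^N\in k(t)[y].
\]
Its Newton polygon at $t=\infty$ is one segment whose slope has denominator $n$, so it is irreducible. By Hensel's lemma it has $n$ distinct roots in $k[[t]]$. Let $O$ be the integral closure of $k[t]_{(t)}$ in the field it defines. Then $O$ is finite over $D=k[t^3]_{(t^3)}$, and $O\otimes_D\widehat D\cong L[[t]]$.

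The covering hypothesis gives an $L$-linear isomorphism $\bigoplus_ik^{A_i}\cong L^r$. Hence
\[
 t^3L[[t]]\subseteq\widehat S\subseteq L[[t]],\qquad
 t^3L[[t]]^r\subseteq\widehat F\subseteq L[[t]]^r.
\]
Set $R=O\cap\widehat S$ and $M=O^r\cap\widehat F$. These are the preimages of a subring of $O/t^3O$ and of a submodule of $(O/t^3O)^r$. They are finite over $D$, and flatness gives $R\otimes_D\widehat D=\widehat S$ and $M\otimes_D\widehat D=\widehat F$. So the domain $R$ is local with completion $\widehat S$, and $M$ has rank $r$.

For finite $R$-modules and finite graded $S$-modules, the torsion is the zeroth local cohomology at the maximal ideal. Completion preserves it and commutes with tensor products and duals. This proves the last assertion.
\end{proof}

\section{Admissible pairs and linear relations}\label{sec:pairs}
Until the end of Section~\ref{sec:complete}, the set $X$ has twelve elements and is partitioned into six pairs. The word \emph{pair} refers to one of these six. We have $\dim V=6$.

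Let $P$ be a pair and put $A=X\setminus P$. For a subspace $T\subseteq k^A$, its space of linear relations is
\[
 \Rel(T)=\ker\bigl(V\otimes_kT\longrightarrow k^A\bigr).
\]
We view $\rho\in V\otimes T$ as a function on $X$ with values in $T$. In particular, $\rho(p)$ is defined for $p\in P$. Call $P$ \emph{admissible} if there are two-dimensional subspaces $Z,U\subseteq k^A$ with the following properties.
\begin{enumerate}[label=(A\arabic*),leftmargin=3.2em,itemsep=2pt]
\item $V(A)=ZU$ and $\dim Z^2U^2=9$.
\item For every pair $P'\neq P$, the restriction maps $Z\to k^{P'}$ and $U\to k^{P'}$ are bijective.
\item For each $p\in P$, evaluation at $p$ maps $\Rel(Z)$ onto $Z$ and $\Rel(U)$ onto $U$.
\end{enumerate}
Geometrically, $V$ maps $X$ to $\PP^5$. Projection from the line through $P$ sends the other ten points into a unique quadric surface, and $Z$ and $U$ are its two rulings. The conditions are symmetric in $Z$ and $U$, so everything we deduce also holds with these spaces exchanged.

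By (A2), neither $Z$ nor $U$ has a common zero on $A$. For a basis $u_0,u_1$ of $U$, it follows that the kernel of the multiplication map $k^A\otimes U\to k^A$ is the free $k^A$-module on
\[
 \kappa_U=u_0\otimes u_1-u_1\otimes u_0 .
\]

\begin{lemma}\label{lem:relations}
Assume \textup{(A1)} and \textup{(A2)}, and put $Y=(ZU^2)^\perp$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item The map $\Sym^aZ\otimes\Sym^bU\to k^A$ is injective for $0\leq a,b\leq2$.
\item One has $ZU^\perp=k^A$.
\item Restriction to $A$ identifies $\Rel(U)$ with $Y\kappa_U$, which has dimension four.
\item The module $M(U,Z)$ is generated by $U$.
\item If \textup{(A3)} also holds, then for each $p\in P$ the relations in $\Rel(U)$ vanishing at $p$ are exactly those in $Z\kappa_U$. These vanish at both points of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $a=b=2$ is (A1). Multiplying by a monomial reduces the other cases to it.

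(b) If $\varphi$ is orthogonal to $ZU^\perp$, then $\varphi Z\subseteq U$. For a basis $z_0,z_1$ of $Z$, the tensor $z_0\otimes\varphi z_1-z_1\otimes\varphi z_0\in Z\otimes U$ has product zero. By (a), $\varphi Z=0$, and so $\varphi=0$.

(c) By~\eqref{eq:restriction}, $V|_A=(ZU)^\perp$. This space has dimension six, so $V\to k^A$ is injective. Thus $\Rel(U)$ consists of the $y\kappa_U$ with $yU\subseteq(ZU)^\perp$, that is, with $y\in Y$. By (a), $\dim Y=10-6=4$.

(d) By (c), $\dim VU=12-4=8$, so $VU=Z^\perp$. By (b), $VZ^\perp\supseteq Z(UZ^\perp)=Zk^A=k^A$. It follows that $Vk^A=k^A$ as well.

(e) The two-dimensional space $Z\kappa_U$ lies in $V(A)\otimes U$, so its elements vanish on $P$. By (c) and (A3), evaluation at $p$ has a kernel of dimension two.
\end{proof}

\begin{lemma}\label{lem:standard}
If two distinct pairs are admissible, then $S$ is generated in degree one. In particular, $\edim S_\m=6$.
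\end{lemma}
\begin{proof}
Let $A,A'$ be the complements of the two pairs. By (A1), $V(A)^2$ is all of the nine-dimensional space $W(A)$, and likewise for $A'$. Hence $V^2=W$ by~\eqref{eq:W}. Since $W|_A=k^A$, we have $V(A)W=k^A$, and similarly $V(A')W=k^{A'}$. Thus $VW=VL=L$.
\end{proof}

\section{Torsion-freeness of the tensor products}\label{sec:tensor}
\begin{proposition}\label{prop:tensor}
Let $P$ and $P'$ be admissible, with data $(A,Z,U)$ and $(A',Z',U')$. If $P=P'$, assume that the data agree. Then multiplication is an injection
\[
 M(Z,U)\otimes_SM(U',Z')\longrightarrow k^C[t],\qquad C=A\cap A'.
\]
\end{proposition}
\begin{proof}
Put $M_{-1}=0$, $M_0=Z$, $M_1=U^\perp$, and $M_n=k^A$ for $n\geq2$. Consider the complexes
\begin{equation}\label{eq:complex}
 M_{n-1}\otimes\Rel(U')\xrightarrow{\ \alpha_n\ }M_n\otimes U'
 \xrightarrow{\ \beta_n\ }k^C\qquad(n\geq0),
\end{equation}
in which both maps are multiplication. By Lemma~\ref{lem:relations}(d), the degree-$n$ part of the tensor product is a quotient of $\operatorname{coker}\alpha_n$, and $\beta_n$ factors through it. So it suffices to prove that~\eqref{eq:complex} is exact in the middle. Below, the letters (a)--(e) refer to Lemma~\ref{lem:relations}.

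\medskip\noindent\emph{Equal pairs.}
The map $\beta_0$ is injective by (a). For $n\geq1$, part (c) gives
\[
 \ker\beta_n=\{y\in k^A:yU\subseteq M_n\}\,\kappa_U,\qquad
 \operatorname{im}\alpha_n=M_{n-1}Y\kappa_U .
\]
For $n\geq2$ these agree, because $Z\subseteq Y$ and $U^\perp Z=k^A$ by (b).

For $n=1$ the kernel is $(U^2)^\perp\kappa_U$, of dimension seven. The kernel of $Y\otimes Z\to k^A$ consists of the $\varphi\kappa_Z$ with $\varphi Z\subseteq Y$, that is, with $\varphi\in(Z^2U^2)^\perp$. It has dimension one by (A1). Hence $\dim ZY=8-1=7$, as required.

\medskip\noindent\emph{Distinct pairs, $n=0$.}
Now $A=C\sqcup P'$, $A'=C\sqcup P$, and $|C|=8$. Write $P=\{p,q\}$ and $P'=\{p_0,p_1\}$. By (A2), $Z$ has a basis $z_0,z_1$ with $z_i(p_j)=\delta_{ij}$.

Suppose that $z_0w_0+z_1w_1=0$ with $w_0,w_1\in U'$. By (A2) for $P'$, there is $z'\in Z'$ with $z'(p)=0$ and $z'(q)=1$. Since $z'w_i\in V$, the tensor
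\[
 \rho=z'w_0\otimes z_0+z'w_1\otimes z_1
\]
belongs to $\Rel(Z)$. It vanishes at $p$, so by (e) it vanishes at $q$. This says that $w_0(q)=w_1(q)=0$. Exchanging $p$ and $q$ shows that $w_0$ and $w_1$ vanish on all of $P$. By (A2) for $P'$, they are zero. Thus $\beta_0$ is injective. By symmetry,
\begin{equation}\label{eq:injective}
 Z\otimes Z'\longrightarrow k^C\quad\text{is injective.}
\end{equation}

\medskip\noindent\emph{Distinct pairs, $n=1$.}
We first show that
\begin{equation}\label{eq:surjective}
 U^\perp U'=k^C=U^\perp Z'.
\end{equation}
If $\varphi\in k^C$ is orthogonal to $U^\perp U'$, then $\varphi U'\subseteq U$. The elements of $\varphi U'$ vanish on $P'$, so they are zero by (A2). Hence $\varphi=0$. The same argument applies to $Z'$.

Therefore $\dim\ker\beta_1=16-8=8$. The source of $\alpha_1$ also has dimension eight, so it remains to prove that $\alpha_1$ is injective. Suppose that $z_0\rho_0+z_1\rho_1=0$ with $\rho_i\in\Rel(U')$. Evaluating at $p_i$ gives $\rho_i(p_i)=0$. By (e), $\rho_i=z_i'\kappa_{U'}$ for some $z_i'\in Z'$. Since $\kappa_{U'}$ vanishes nowhere on $C$, we get $z_0z_0'+z_1z_1'=0$. Now~\eqref{eq:injective} gives $z_0'=z_1'=0$.

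\medskip\noindent\emph{Distinct pairs, $n\geq2$.}
Here
\[
 \ker\beta_n=k^C\kappa_{U'}\oplus(k^{P'}\otimes U'),\qquad M_{n-1}\supseteq U^\perp .
\]
By~\eqref{eq:surjective}, the image of $\alpha_n$ contains $U^\perp Z'\kappa_{U'}=k^C\kappa_{U'}$. The space $U^\perp$ contains $Z^2U$, so it restricts onto $k^{P'}$ by (A2). Together with (A3) for $P'$, this shows that the image of $\alpha_n$ projects onto $k^{P'}\otimes U'$. It therefore equals $\ker\beta_n$.
\end{proof}

\begin{corollary}\label{cor:sum}
Suppose that all six pairs are admissible, with data $(Z_i,U_i)$, and put $F=\bigoplus_{i=1}^6M(Z_i,U_i)$. Then $F$ has twelve minimal generators and rank five on every branch, and $F\otimes_SF^*$ is torsion-free.
\end{corollary}
\begin{proof}
Each summand has two minimal generators by Lemma~\ref{lem:relations}(d), and each point lies in five of the supports. By Lemma~\ref{lem:dual} and Proposition~\ref{prop:tensor}, each of the $36$ summands of $F\otimes_SF^*$ embeds in $L[t]$.
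\end{proof}

\section{An explicit example and the general configuration}\label{sec:existence}
Suppose first that $\operatorname{char}k\neq2,5$ and that $k$ contains a primitive fifth root of unity $\zeta$. Let $\chi$ be the quadratic character of $\FF_5$, with $\chi(0)=0$, and put $\gamma=\sum_s\chi(s)\zeta^s$, so that $\gamma^2=5$. Represent the points of $\PP^1(\FF_5)$ by the vectors $\infty=(1,0)$ and $s=(s,1)$. Paley's conference matrix~\cite{Paley} is the symmetric $6\times6$ matrix
\[
 Q=\bigl(\chi(\det(w,w'))\bigr)_{w,w'},
\]
indexed by these vectors. Let $V_\pm$ be its eigenspaces for $\pm\gamma$. Take $X=\PP^1(\FF_5)\times\{\pm1\}$, give $(s,\eta)$ the weight $\eta$, and use the pairs $P_s=\{s\}\times\{\pm1\}$. Define
\begin{equation}\label{eq:paley}
 V=\{(s,\eta)\mapsto v_+(s)+\eta v_-(s):\ v_\pm\in V_\pm\}.
\end{equation}

\begin{proposition}\label{prop:paley}
The space~\eqref{eq:paley} is Lagrangian, and all six pairs are admissible.
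\end{proposition}
\begin{proof}
For $j\in\FF_5^\times$, the function equal to $\zeta^{js}$ at $s\in\FF_5$ and to $0$ at $\infty$ is an eigenvector of $Q$ with eigenvalue $\chi(j)\gamma$. The function equal to $1$ on $\FF_5$ and to $\pm\gamma$ at $\infty$ has eigenvalue $\pm\gamma$. So $\dim V_\pm=3$. The two eigenspaces are orthogonal for the dot product, and hence $V$ is Lagrangian.

Take $P=P_\infty$. The function $x=\eta\zeta^{2s}$ maps $A$ bijectively onto the tenth roots of unity. The eigenvectors above give a basis of $V$ consisting of $x^{-2},x^{-1},x,x^2\in k^A$ and two functions $f,h$ with
\[
 f|_A=1,\quad f|_P=\gamma,\qquad h|_A=x^5,\quad h|_P=-\eta\gamma .
\]
Put $Z=\langle1,x\rangle$ and $U=\langle x^{-2},x\rangle$. Then $V(A)=ZU$, and $Z^2U^2$ has basis $x^{-4},\dots,x^4$. This is (A1). On every other pair, $x$ takes two opposite values, which gives (A2). Finally,
\begin{align*}
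 f\otimes1-x^{-1}\otimes x,\qquad f\otimes x-x\otimes1&\ \in\Rel(Z),\\
 h\otimes x^{-2}-x^2\otimes x,\qquad h\otimes x-x^{-2}\otimes x^{-2}&\ \in\Rel(U).
\end{align*}
Since $f$ and $h$ vanish nowhere on $P$, these relations prove (A3).

Identify $k^6$ with the functions $v$ on $\FF_5^2\setminus\{0\}$ satisfying $v(cw)=\chi(c)v(w)$. Then $\SL_2(\FF_5)$ acts by signed permutation matrices commuting with $Q$. This action preserves $V$ and the form, and it is transitive on the pairs. So every pair is admissible.
\end{proof}

The next result covers all characteristics and shows that the symmetry of this example is inessential.

\begin{proposition}\label{prop:general}
Let $k$ be algebraically closed, and let $\mathcal L$ be the variety of Lagrangian subspaces of $k^{12}$, with all weights equal to $1$. For all $V$ in a dense open subset of $\mathcal L$, the six pairs are admissible.
\end{proposition}
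\begin{proof}
It suffices to show, for a fixed pair $P$, that the set $\Omega\subseteq\mathcal L$ on which $P$ is admissible is open and dense.

\medskip\noindent\emph{The set $\Omega$ is open.}
We always have $\dim V(A)\geq4$ and $V(A)^2\subseteq W(A)$. So the following conditions define an open subset $\mathcal L'\subseteq\mathcal L$: the space $V(A)$ has dimension four, and the kernel of $\Sym^2V(A)\to k^A$ is spanned by the equation of a smooth quadric. By (A1), $\Omega\subseteq\mathcal L'$.

Let $\mathcal T$ parametrize a point $V\in\mathcal L'$ together with a $2\times2$ matrix $B$ whose entries form a basis of $V(A)$ and whose determinant vanishes on $A$. Locally on $\mathcal L'$, the projection $\mathcal T\to\mathcal L'$ is a base change of the orbit map from $\GL_4$ to the space of smooth quadric surfaces. It is therefore flat, and hence open.

On $\mathcal T$, impose the open condition that $\det(B(p')+B(q'))\neq0$ for every pair $\{p',q'\}\neq P$. Then $B$ has rank one at each point of $A$, so $B=(z_iu_j)$ for some $z_i,u_j\in k^A$. The spaces $Z=\langle z_0,z_1\rangle$ and $U=\langle u_0,u_1\rangle$ satisfy (A1), and the imposed condition is exactly (A2). The spaces $\Rel(Z)$ and $\Rel(U)$ are the left and right kernels of $B$ on $V\oplus V$. They have constant dimension by Lemma~\ref{lem:relations}(c), so (A3) is also an open condition. Thus $\Omega$ is the image of an open subset of $\mathcal T$.

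\medskip\noindent\emph{The set $\Omega$ is nonempty.}
Rescaling coordinates preserves admissibility, so we may use any nonzero weights. Let $A$ be the set of roots of
\[
 g(x)=x^{10}-x^5-x-b,
\]
with $b\in k$ general. There are ten roots and their cubes are distinct. Indeed, the polynomials $g'(x)$ and $g(\omega x)-g(x)$, for $\omega^3=1\neq\omega$, are nonzero and independent of $b$, so their roots exclude only finitely many $b$. Divide $A$ into pairs arbitrarily, and give $a\in A$ the weight $1/g'(a)$. By Lagrange interpolation, $\sum_aa^e/g'(a)$ is the coefficient of $x^9$ in the remainder of $x^e$ modulo $g$. For $0\leq e\leq14$, this is $1$ if $e\in\{9,14\}$ and $0$ otherwise.

Choose $c\neq0,1$ with $2c\neq1$. Give the two points of $P$ the weights $\varepsilon$ and $-\varepsilon$, where $\varepsilon=1/(1-2c)$. Let $V$ be spanned by $1,x,x^3,x^4\in k^A$ and by the functions $f,h$ with
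\[
 f|_A=x^2,\quad f|_P=(1,1),\qquad h|_A=x^7,\quad h|_P=(c,1-c).
\]
A product of one of the first four functions with any of the six has exponent at most $11$ and different from $9$. Moreover,
\[
 \lambda(f^2)=\varepsilon-\varepsilon=0,\qquad
 \lambda(fh)=\lambda(h^2)=1+\varepsilon(2c-1)=0.
\]
The restrictions of $f$ and $h$ to $P$ are independent. Hence $V$ is Lagrangian, and $V(A)=ZU$ for $Z=\langle1,x\rangle$ and $U=\langle1,x^3\rangle$. The space $Z^2U^2$ has basis $1,\dots,x^8$, which gives (A1). Distinctness of the cubes gives (A2). Finally,
\begin{align*}
 f\otimes1-x\otimes x,\qquad f\otimes x-x^3\otimes1&\ \in\Rel(Z),\\
 h\otimes1-x^4\otimes x^3,\qquad(h-f)\otimes x^3-(x+b)\otimes1&\ \in\Rel(U).
\end{align*}
None of $f$, $h$, $h-f$ has a zero on $P$, so (A3) holds.

\medskip\noindent\emph{The set $\Omega$ is dense.}
If $\operatorname{char}k\neq2$, then $\mathcal L$ has two irreducible components. Changing the sign of one coordinate exchanges them and preserves $\Omega$. If $\operatorname{char}k=2$, then $\lambda(v^2)=\lambda(v)^2$, so every Lagrangian lies in $W$ and contains $1$. Thus $\mathcal L$ is the Lagrangian Grassmannian of the symplectic space $W/k$, which is irreducible.
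\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:general} over an algebraic closure of $k$. The spaces $V,Z_i,U_i$ are defined over a finite extension $k'$ of $k$, and (A1)--(A3) hold over $k'$. Working over $k'$, apply Proposition~\ref{prop:descent} to the module $F$ of Corollary~\ref{cor:sum}. This gives a local domain $R$ and a torsion-free module $M$ of rank five, with twelve minimal generators, such that $M\otimes_RM^*$ is torsion-free. Since $\widehat R\cong\widehat S$, Lemmas~\ref{lem:dual} and~\ref{lem:standard} give the assertions about $R$.
\end{proof}

\section{A graded domain over \texorpdfstring{$\QQ$}{Q} and its completion}\label{sec:complete}
The ring just constructed has a reducible completion. Twisting the explicit example removes this feature.

\begin{theorem}\label{thm:complete}
There are a standard graded Gorenstein domain $S_\QQ$ over $\QQ$, with Hilbert function $1,6,11,12,12,\dots$, and a finite graded nonfree torsion-free module $N$, such that $N\otimes N^*$ is torsion-free. The completion of $S_\QQ$ is a domain, and $\widehat N$ is a counterexample over it.
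\end{theorem}
\begin{proof}
Take an elliptic curve over $\QQ$ whose $5$-division field has Galois group $\GL_2(\FF_5)$; examples are given in~\cite[\S5.5]{Serre}. By the Weil pairing, this field contains $\zeta$, and $g(\zeta)=\zeta^{\det g}$. Its only quadratic subfield is $\QQ(\sqrt5)$. Adjoining $\sqrt{-1}$ gives a field $K$ with Galois group $G=\GL_2(\FF_5)\times\{\pm1\}$.

Form the ring $S$ of~\eqref{eq:paley} over $K$. Identify $Lt^n$ with the functions $f$ on $(\FF_5^2\setminus\{0\})\times\{\pm1\}$ satisfying $f(cw,\eta)=\chi(c)^nf(w,\eta)$. The rule
\[
 (g\cdot f)(y)=g\bigl(f(g^{-1}y)\bigr)
\]
defines a semilinear action of $G$ on the graded ring $L[t]$. An element of $\GL_2(\FF_5)$ multiplies both $Q$ and $\gamma$ by $\chi(\det g)$, and the other factor changes the sign of $\eta$. So $G$ preserves $V$, and it preserves $S$ by Lemma~\ref{lem:standard}.

Put $S_\QQ=S^G$. Galois descent gives $K\otimes_\QQ S_\QQ=S$, so $S_\QQ$ is standard graded and Gorenstein, with the stated Hilbert function. The group $G$ is transitive on $X$. An invariant power series vanishing on one branch is therefore zero, and the completion of $S_\QQ$ embeds in $K[[t]]$.

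By Lemma~\ref{lem:relations}(d), the module $M(Z,U)$ attached to $P_\infty$ is isomorphic to the $S$-module generated by the rows of
\[
 B=\begin{pmatrix}x^{-2}&x\\x^{-1}&x^2\end{pmatrix}t .
\]
Let $N$ be this row module, regarded as an $S_\QQ$-module. Then $K\otimes_\QQ N$ is the direct sum of its twists by the elements $g\in G$, which are the row modules of the matrices $g\cdot B$.

An element $\bigl(\bigl(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\bigr),\sigma\bigr)$ of the stabilizer of $P_\infty$ acts by
\[
 x^et\longmapsto\chi(\delta)\bigl(\sigma\zeta^{-2\beta\delta}x^{\pm1}\bigr)^et,
 \qquad\text{where }\delta^2=\pm1.
\]
It changes $B$ only by scaling and permuting rows and columns. So the isomorphism class of the row module of $g\cdot B$ depends only on the pair $gP_\infty$. Transporting $(Z,U)$ by $g$ gives admissible data for that pair. Hence $K\otimes_\QQ N$ is a direct sum of copies of a module $F$ as in Corollary~\ref{cor:sum}. The assertions about $N$ follow by faithful flatness, and they pass to the completion as in Proposition~\ref{prop:descent}.
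\end{proof}

\section{Self-dual modules and tensor powers}\label{sec:powers}
Let $k$ be any field and $d\geq2$. Put $\ell=8d$ and $\nu=\binom\ell d$, so that $\nu\geq\binom\ell2\geq4\ell+4$. Let
\[
 X=\{T\subseteq\{1,\dots,\ell\}:|T|=d\}\times\{\pm1\},
\]
and give $(T,\eta)$ the weight $\eta$. Let $A_i=\{(T,\eta):i\in T\}$, and let $f_i$ be its indicator function. Every point lies in exactly $d$ of the $A_i$.

\begin{lemma}\label{lem:choice}
There is a Lagrangian $V$ with $V(A_i\cup A_j)=\langle f_i,f_j\rangle$ for all $i\neq j$.
\end{lemma}
\begin{proof}
The functions independent of $\eta$ form a Lagrangian containing $V_0=\langle1,f_1,\dots,f_\ell\rangle$. Suppose that $v=c+\sum_ac_af_a$ vanishes outside $A_i\cup A_j$. Comparing subsets that avoid $i,j$ and differ in one element shows that the $c_a$ with $a\neq i,j$ have a common value $c'$. Then $c+dc'=0$. Since $\sum_af_a=d$, we obtain $v=(c_i-c')f_i+(c_j-c')f_j$. Thus $V_0(A_i\cup A_j)=\langle f_i,f_j\rangle$.

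The space $H=V_0^\perp/V_0$ has dimension $2h$ with $h\geq\nu-\ell-1$, and it contains a Lagrangian $\Lambda$. In characteristic two its form is alternating, because $1\in V_0$. So in every characteristic $H=\Lambda\oplus\Lambda'$ with $\Lambda'$ Lagrangian. Let $E_{ij}$ be the image of $V_0^\perp\cap k^{A_i\cup A_j}$ in $H$. Then
\[
 \dim E_{ij}\leq|A_i|+|A_j|=\nu/2\leq h-1-\ell .
\]
It suffices to find a Lagrangian of $H$ meeting every $E_{ij}$ trivially, and to let $V$ be its preimage.

Let $\Theta$ be the space of linear maps $\theta\colon\Lambda\to\Lambda'$ such that $\theta(y)$ is orthogonal to $y$ for all $y$. Their graphs are Lagrangian. For a nonzero vector of $H$, the set of $\theta$ whose graph contains it is empty or is an affine subspace of codimension $h-1$. If $|k|=q$ is finite, the proportion of $\theta$ whose graph meets some $E_{ij}$ nontrivially is thus at most $\binom\ell2q^{-\ell}<1$. If $k$ is infinite, counting dimensions instead puts those $\theta$ in a proper closed subset of $\Theta$. In both cases a suitable $\theta$ exists over $k$.
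\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Form $S$ from the space $V$ of Lemma~\ref{lem:choice}. For nonempty $D\subseteq X$, let $\fa_D$ be the kernel of $S\to k^D[t]$, so that $S/\fa_D$ is torsion-free. Since $V(A_i)=kf_i$, formula~\eqref{eq:restriction} gives
\[
 S/\fa_{A_i}\cong M(kf_i,kf_i).
\]
By Lemma~\ref{lem:dual}, the module $F=\bigoplus_{i=1}^\ell S/\fa_{A_i}$ is self-dual.

Let $i_1,\dots,i_j$ be distinct, with $2\leq j\leq d$. Put $D=A_{i_1}\cap\dots\cap A_{i_{j-1}}$ and $A=A_{i_j}$. We claim that
\begin{equation}\label{eq:sum}
 \fa_D+\fa_A=\fa_{D\cap A}.
\end{equation}
In degree zero both sides vanish, because $D\cap A\neq\varnothing$. In degree two the claim follows from~\eqref{eq:W}, because $D\cup A\neq X$. In higher degrees it is clear. In degree one, taking orthogonal complements in $L$ reduces it to
\[
 (V+k^D)\cap(V+k^A)\subseteq V+k^{D\cap A}.
\]
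So let $\varphi\in k^D$ and $\psi\in k^A$ satisfy $\varphi-\psi\in V$. By Lemma~\ref{lem:choice}, $\varphi-\psi=af_{i_1}+bf_{i_j}$ for some $a,b\in k$. If $j>2$, some point of $A_{i_1}$ lies outside $D\cup A$, and so $a=0$. If $j=2$, then $f_{i_1}\in k^D$. In either case $\varphi-af_{i_1}=\psi+bf_{i_j}$ is supported on $D\cap A$. This proves~\eqref{eq:sum}.

By induction, for $j\leq d$ the module $F^{\otimes j}$ is a direct sum of modules $S/\fa_D$, and is therefore torsion-free. Proposition~\ref{prop:descent} now gives $R$ and a module $M$ of rank $d$ with $8d$ minimal generators. Finite modules over a Noetherian local ring are isomorphic if their completions are~\cite[Corollary~1.15]{LW}, so $M\cong M^*$.
\end{proof}

The range $j\leq d$ is optimal, by a standard argument (compare~\cite{CIPW}). A nonfree module $M$ of rank $d$ over a local domain has $d+1$ elements that are independent modulo the maximal ideal. The alternating sum of their tensor products is nonzero in $M^{\otimes(d+1)}$, but it vanishes over the fraction field.

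\section{Comparison with related work}\label{sec:comparison}
Table~\ref{tab:comparison} lists the invariants of the three constructions.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lccc@{}}
\toprule
 & \cite{Pham} & \cite[Example~3.3]{CGI} & Theorem~\ref{thm:main}\\
\midrule
Embedding dimension & $26$ & $12$ & $6$\\
Multiplicity & $56$ & $24$ & $12$\\
Rank of the module & $1$ & $1$ & $5$\\
Characteristic & any & $0$ & any\\
\bottomrule
\end{tabular}
\caption{Three counterexamples to the Huneke--Wiegand conjecture.}\label{tab:comparison}
\end{table}

The rings of Section~\ref{sec:ring} are split forms of those of Christensen, Gerko, and Iyengar. When standard graded, they are coordinate rings of self-associated points, whose Gorenstein property is studied by Eisenbud and Popescu~\cite{EP}. It is shown in~\cite{CGI} that the ideals constructed there require multiplicity at least $24$. Our treatment of equal pairs in Proposition~\ref{prop:tensor} is a variant of the two-generator calculations in~\cite{HIW,Leamer,CGI}. The gain comes from using modules that vanish on some branches, and from the treatment of distinct pairs.

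For monomial ideals over symmetric numerical semigroup rings, Garc\'ia-S\'anchez, Jafari, and Ojeda~\cite{GJO} prove the conjecture in multiplicity at most nine, and they construct infinitely many counterexamples of multiplicity $112$. In embedding dimension at most three, the conjecture for ideals is proved in~\cite{CGI} in the equicharacteristic case. We do not improve the known examples within the class of ideals. We also do not decide embedding dimensions four and five, or the case of complete intersections.

Huneke and Wiegand~\cite[Proposition~4.7]{HW} found nonfree modules with torsion-free tensor square over one-dimensional local domains that have a canonical module and are not Gorenstein. Theorem~\ref{thm:powers} gives such modules over Gorenstein domains, with arbitrarily many torsion-free powers. Its ring depends on $d$, so it does not settle the question in~\cite{CIPW} of a bound on the number of torsion-free powers over a fixed domain.

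\end{document}
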